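\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\numberwithin{equation}{section}

\title[Quasilinear terms from point measurements]{A short proof of the determination of quasilinear terms from affine data and point measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kian proved that a matrix valued conductivity $a(u,\nabla u)$, whose eigenspaces do not depend on $\nabla u$, has its Taylor coefficients at $\nabla u=0$ determined by the flux that affine Dirichlet data generate at $n$ boundary points. We give a short proof of this theorem without higher order linearization. The solution for one conductivity is treated as an approximate solution for the other, and a single Lipschitz estimate gives the leading term of the difference of the fluxes. The same formula leads to the associated stability estimates.
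\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$, $\alpha\in(0,1)$ and a bounded domain $\Omega\subset\R^n$ of class $C^{2+\alpha}$, with outward unit normal $\nu$. Consider $a\in C^3(\R\times\R^n;\R^{n\times n})$ such that
\begin{equation}\label{ell}
a(\mu,\eta)\ \text{is symmetric and positive definite},\qquad(\mu,\eta)\in\R\times\R^n,
\end{equation}
and write $J_a(u)=a(u,\nabla u)\nabla u$ for the current of a function $u$. For $\lambda\in\R$, $\omega\in\Sn$ and small $\tau\in\R$, the problem
\begin{equation}\label{bvp}
\begin{cases}
\nabla\cdot J_a(u)=0&\text{in }\Omega,\\
u=\lambda+\tau x\cdot\omega&\text{on }\partial\Omega
\end{cases}
\end{equation}
has a unique solution $u_{\lambda,\omega,\tau}\in C^{2+\alpha}(\overline\Omega)$ (see Proposition \ref{p1} and Remark \ref{r1}). The inverse problem is to recover $a$ from the values of the flux $J_a(u_{\lambda,\omega,\tau})\cdot\nu$ at finitely many points $x_1,\ldots,x_m\in\partial\Omega$.

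Scalar conductivities $a(u,\nabla u)$ were recovered from the Dirichlet-to-Neumann map by Mu\~noz and Uhlmann \cite{MU}, who used linear test functions, and by Shankar \cite{Sh}. Nonlinearities that also depend on $x$ were treated in \cite{CF,CFKKU} by higher order linearization (see \cite{KLU,LLLS}). Measurements at one point were considered for semilinear equations by Salo and Tzou \cite{ST}.

The problem above was introduced by Kian \cite{K}, who proved uniqueness and stability with $m\leq n$. His proof differentiates \eqref{bvp} repeatedly in $\tau$, and tracks which derivatives of $a$ enter each of the resulting linear problems. Repeated differentiation is also used by Johansson and Kian \cite{JK} for a quasilinear Lam\'e system. Our purpose is to give a simpler proof of the results of \cite{K}, in which these higher order problems do not appear.

\section{Main results}

Throughout, $R>0$ and an integer $\ell\geq1$ are fixed. Given two conductivities $a^1,a^2$, we denote the corresponding solutions of \eqref{bvp} by $u^1_{\lambda,\omega,\tau}$, $u^2_{\lambda,\omega,\tau}$, and the difference of the fluxes by
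$$h_{\lambda,\omega,\tau}=\big(J_{a^1}(u^1_{\lambda,\omega,\tau})-J_{a^2}(u^2_{\lambda,\omega,\tau})\big)\cdot\nu\quad\text{on }\partial\Omega.$$
We use one assumption on the conductivities and one on the points.
\begin{itemize}
\item[(E)] For all $(\mu,\eta)$, every eigenvector of $a(\mu,0)$ is an eigenvector of $a(\mu,\eta)$.
\item[(S)] The vectors $\nu(x_1),\ldots,\nu(x_m)$ span $\R^n$.
\end{itemize}

\begin{theorem}\label{t1}
Let $a^1,a^2\in C^{2+\ell}(\R\times\R^n;\R^{n\times n})$ satisfy \eqref{ell} and \emph{(E)}, and let $x_1,\ldots,x_m$ satisfy \emph{(S)}. Suppose that, for each $\lambda\in[-R,R]$ and $\omega\in\Sn$,
\begin{equation}\label{data}
h_{\lambda,\omega,\tau}(x_i)=0\quad\text{for $i=1,\ldots,m$ and all $\tau$ near $0$.}
\end{equation}
Then
\begin{equation}\label{concl}
D_\eta^ka^1(\lambda,0)=D_\eta^ka^2(\lambda,0),\qquad\lambda\in[-R,R],\ k=0,\ldots,\ell.
\end{equation}
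\end{theorem}

This contains \cite[Theorem 2.1]{K}, which gives \eqref{concl} for $k\leq\ell-1$ under two stronger assumptions. The first is that
$$a(\mu,\eta)=U(\mu)\,\mathrm{Diag}\big(\gamma_1(\mu,\eta)\Id_{m_1},\ldots,\gamma_p(\mu,\eta)\Id_{m_p}\big)\,U(\mu)^T,$$
with $U$ orthogonal and $\gamma_1<\dots<\gamma_p$. The eigenspaces are then independent of $\eta$, so (E) holds. The second is that $m=n$ and $|\nu(x_i)-e_i'|<n^{-1/2}$ for an orthonormal basis $(e_i')$. This implies (S), because a vector $\xi\neq0$ orthogonal to all the $\nu(x_i)$ would satisfy $|\xi|^2=\sum_i|\xi\cdot(e_i'-\nu(x_i))|^2<|\xi|^2$.

\begin{cor}\label{c1}
If, in Theorem \ref{t1}, $a^1$ and $a^2$ are smooth, and analytic in $\eta$ for each $\lambda\in[-R,R]$, then $a^1=a^2$ on $[-R,R]\times\R^n$.
\end{cor}

\begin{cor}\label{c2}
For scalar conductivities $a^j=\gamma^j\Id$, Theorem \ref{t1} holds without \emph{(S)}, with $m=1$ and any $x_1\in\partial\Omega$.
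\end{cor}

For stability, we fix $c,M>0$ and assume that, for $j=1,2$,
\begin{equation}\label{apriori}
a^j(\mu,0)\geq c\,\Id,\qquad|\partial_{(\mu,\eta)}^\beta a^j(\mu,0)|\leq M,\qquad|\mu|\leq R,\ |\beta|\leq\ell.
\end{equation}
The error in the data is measured by
$$\delta_k=\max_{1\leq i\leq m}\ \sup_{|\lambda|\leq R,\ \omega\in\Sn}\big|\partial_\tau^kh_{\lambda,\omega,\tau}(x_i)|_{\tau=0}\big|,\qquad\Delta_N=\sum_{k=1}^{N+1}\delta_k^{\,3^{k-N-1}}.$$
The next two statements contain \cite[Theorem 2.2 and Corollary 2.3]{K}.

\begin{theorem}\label{t2}
Let $a^1,a^2\in C^{2+\ell}(\R\times\R^n;\R^{n\times n})$ satisfy \eqref{ell} and \eqref{apriori}, and let \emph{(S)} hold. Suppose that $a^j(\mu,\eta)=\gamma^j(\mu,\eta)b^j(\mu)$, with $\gamma^j$ scalar and $\gamma^j(\mu,0)=1$. Then
\begin{gather}
\sup_{|\lambda|\leq R}|b^1(\lambda)-b^2(\lambda)|\leq C_1\delta_1,\label{lip}\\
\sup_{|\lambda|\leq R}|D_\eta^N(\gamma^1-\gamma^2)(\lambda,0)|\leq C_2\Delta_N,\qquad N=1,\ldots,\ell-1.\label{hol}
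\end{gather}
Here $C_1$ depends only on the vectors $\nu(x_i)$, and $C_2$ only on these vectors and on $\Omega,R,\ell,c,M$.
\end{theorem}

\begin{cor}\label{c3}
Let $a^j=\gamma^j\Id\in C^{2+\ell}$, $j=1,2$, satisfy \eqref{ell} and \eqref{apriori}. With $m=1$ and any $x_1\in\partial\Omega$, we have $|(\gamma^1-\gamma^2)(\lambda,0)|\leq\delta_1$ for $|\lambda|\leq R$, and \eqref{hol} holds.
\end{cor}

The idea of the proof is to insert $u^2$ into the equation of $u^1$. If $a^1$ and $a^2$ first differ at order $k$ in $\eta$, then $J_{a^1}(u^2)-J_{a^2}(u^2)$ is, to leading order, $\tau^{k+1}$ times a constant vector. Hence $u^2$ solves the first equation up to $o(\tau^{k+1})$. We may therefore replace $u^1$ by $u^2$ in the data, which then display this vector.

Several ingredients come from earlier work. The affine data, the observation that the top order term is constant and so has no divergence, and the passage to a common eigenbasis are due to Kian \cite{K}. Constructing small solutions by the inverse or implicit function theorem is standard \cite{CFKKU,LLLS}. The difference of two nonlinearities is treated as a source term in \cite{KLWZ}, for a semilinear equation and by a sign argument. Our contribution is Lemma \ref{l1}. It replaces both linearization lemmas \cite[Lemmas 3.1 and 3.2]{K}, its proof needs no induction on the order, and it uses only one derivative of the solution map. The whole proof of Theorem \ref{t1} consists of Proposition \ref{p1}, Lemma \ref{l1} and Section \ref{s41}.

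We also note that (E) cannot simply be dropped, which answers a question raised in \cite[Section 2]{K}. The conductivities $\Id$ and $(1+|\eta|^2)\Id-\eta\eta^T$ satisfy \eqref{ell} and have different second derivatives in $\eta$. Both give $J_a(u)=\nabla u$, and hence the same data.

Section 3 contains the direct problem and the comparison of two currents. Uniqueness is proved in Section 4 and stability in Section 5.

\section{Preliminary properties}

We abbreviate $C^{k+\alpha}(\overline\Omega)$ to $C^{k+\alpha}$, with norm $\norm{\cdot}_{k+\alpha}$, and recall two standard facts.

The first is Schauder's theorem \cite[Theorem 6.14]{GT}. For a constant symmetric positive definite matrix $B$, the map $w\mapsto(\nabla\cdot B\nabla w,w|_{\partial\Omega})$ is an isomorphism from $C^{2+\alpha}$ onto $C^\alpha\times C^{2+\alpha}(\partial\Omega)$.

The second is that, for $F\in C^{2+r}(\R^{1+n})$ and $r\geq0$,
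\begin{equation}\label{comp}
z\mapsto F\circ z\ \text{ is of class $C^r$ from $(C^{1+\alpha})^{1+n}$ to $C^{1+\alpha}$.}
\end{equation}
For $r=0$ this holds because $\nabla(F\circ z)=F'(z)\nabla z$, and $z\mapsto F'(z)$ is continuous from $C^1$ to $C^1\subset C^\alpha$. The general case follows inductively from $F(z+y)-F(z)=\int_0^1F'(z+ty)y\,dt$, since $C^{1+\alpha}$ is a Banach algebra.

\begin{prop}\label{p1}
Let $a\in C^{2+\ell}(\R\times\R^n;\R^{n\times n})$ and $\lambda\in\R$, with $a(\lambda,0)$ symmetric and positive definite. There are $\epsilon,C>0$ and a neighborhood $V\subset C^{2+\alpha}$ of the constant $\lambda$ such that, for $\omega\in\Sn$ and $|\tau|<\epsilon$, problem \eqref{bvp} has exactly one solution $u=u_{\lambda,\omega,\tau}$ in $V$. The map $\tau\mapsto J_a(u)\in C^{1+\alpha}$ is of class $C^\ell$, and
\begin{equation}\label{first}
u=\lambda+\tau x\cdot\omega+o(\tau)\quad\text{in }C^{2+\alpha}.
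\end{equation}
Moreover, every $v\in V$ with $v=u$ on $\partial\Omega$ satisfies
\begin{equation}\label{res}
\norm{J_a(u)-J_a(v)}_{1+\alpha}\leq C\norm{\nabla\cdot J_a(v)}_\alpha.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{comp}, the map $J_a:C^{2+\alpha}\to(C^{1+\alpha})^n$ is of class $C^\ell$, and so is
$$\Phi:C^{2+\alpha}\to C^\alpha\times C^{2+\alpha}(\partial\Omega),\qquad\Phi(v)=(\nabla\cdot J_a(v),v|_{\partial\Omega}).$$
The derivative $\Phi'(\lambda)w=(\nabla\cdot a(\lambda,0)\nabla w,w|_{\partial\Omega})$ is an isomorphism by Schauder's theorem. By the inverse function theorem, $\Phi$ is a $C^\ell$ diffeomorphism from a neighborhood $V$ of $\lambda$ onto a neighborhood of $(0,\lambda)$. Thus $u=\Phi^{-1}(0,\lambda+\tau x\cdot\omega)$ is the only solution in $V$, and it is $C^\ell$ in $\tau$. Since $\Phi'(\lambda)(x\cdot\omega)=(0,x\cdot\omega)$, we have \eqref{first}. After shrinking $V$, the $C^1$ map $J_a\circ\Phi^{-1}$ is Lipschitz on $\Phi(V)$, which gives \eqref{res}.
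\end{proof}

\begin{lem}\label{l1}
Let $a^1,a^2$ be as in Proposition \ref{p1}, with the same $\lambda$, and let $0\leq k\leq\ell$. Suppose that the Taylor polynomial of order $k$ of $d=a^1-a^2$ at $(\lambda,0)$ is a polynomial $P(\eta)$ in $\eta$ alone, homogeneous of degree $k$ and possibly zero. Then, for $\omega\in\Sn$ and $u^j=u^j_{\lambda,\omega,\tau}$,
\begin{equation}\label{key}
J_{a^1}(u^1)-J_{a^2}(u^2)=\tau^{k+1}P(\omega)\omega+o(\tau^{k+1})\quad\text{in }C^{1+\alpha},\ \text{as }\tau\to0.
\end{equation}
\end{lem}

\begin{proof}
Write $z=(\mu-\lambda,\eta)$. Taylor's formula with integral remainder gives matrices $c_\beta\in C^2(\R^{1+n})$ such that
$$d(\mu,\eta)=\sum_{|\beta|=k}z^\beta c_\beta(z),\qquad\sum_{|\beta|=k}z^\beta c_\beta(0)=P(\eta).$$
(For $k=0$, take $c_0(z)=d(\mu,\eta)$.) Put $z_\tau=(u^2-\lambda,\nabla u^2)$. By \eqref{first} we have $z_\tau/\tau\to(x\cdot\omega,\omega)$ in $C^{1+\alpha}$, and by \eqref{comp} we have $c_\beta(z_\tau)\to c_\beta(0)$ in $C^{1+\alpha}$. Therefore
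\begin{equation}\label{limit}
\frac{J_{a^1}(u^2)-J_{a^2}(u^2)}{\tau^{k+1}}=\sum_{|\beta|=k}\Big(\frac{z_\tau}{\tau}\Big)^{\beta}c_\beta(z_\tau)\frac{\nabla u^2}{\tau}\longrightarrow P(\omega)\omega\quad\text{in }C^{1+\alpha}.
\end{equation}
Now take the divergence. The limit does not depend on $x$ and $\nabla\cdot J_{a^2}(u^2)=0$, so $\norm{\nabla\cdot J_{a^1}(u^2)}_\alpha=o(\tau^{k+1})$. Since $u^2\to\lambda$ in $C^{2+\alpha}$, we can apply \eqref{res} with $a=a^1$ and $v=u^2$ to get
$$\norm{J_{a^1}(u^1)-J_{a^1}(u^2)}_{1+\alpha}=o(\tau^{k+1}).$$
Together with \eqref{limit}, this proves \eqref{key}.
\end{proof}

\begin{rem}\label{r1}
Our proofs use only the solution in $V$. For completeness, we check that under \eqref{ell}, and for small $\tau$, every solution $v\in C^2(\overline\Omega)$ of \eqref{bvp} equals it. Put $s_0=2|\tau|\max_{\overline\Omega}|x|$ and $u_s=\Phi^{-1}(0,\lambda+s+\tau x\cdot\omega)$ for $|s|\leq s_0$. By the weak maximum principle \cite[Theorem 8.1]{GT}, $v\leq\lambda+s_0/2\leq u_{s_0}$. Let $s\in[0,s_0]$ be minimal with $v\leq u_s$, and suppose that $s>0$. Then $w=u_s-v\geq0$ equals $s$ on $\partial\Omega$ and vanishes somewhere in $\Omega$. Subtracting the two equations gives
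$$\Big|\sum_{i,j}B_{ij}\partial_i\partial_jw\Big|\leq C_v(w+|\nabla w|),$$
where $B$ is the Jacobian in $\eta$ of $a(\mu,\eta)\eta$ at $(u_s,\nabla u_s)$, and so is uniformly close to $a(\lambda,0)$. The strong maximum principle \cite[Theorem 3.5]{GT} forces $w\equiv0$, a contradiction. Hence $v\leq u_0$, and similarly $v\geq u_0$.
\end{rem}

\section{Proof of the uniqueness results}

\subsection{Proof of Theorem \ref{t1}}\label{s41}

Let $d=a^1-a^2$ and $0\leq k\leq\ell$. Arguing by induction, assume that $D_\eta^jd(\cdot,0)=0$ on $[-R,R]$ for all $j<k$; for $k=0$ nothing is assumed. Fix $\lambda\in[-R,R]$. Differentiating these identities in $\mu$, we see that the Taylor polynomial of order $k$ of $d$ at $(\lambda,0)$ reduces to
$$P(\eta)=\frac1{k!}D_\eta^kd(\lambda,0)(\eta,\ldots,\eta).$$
We must show that $P=0$. Lemma \ref{l1}, \eqref{data} and homogeneity give
\begin{equation}\label{alg}
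P(\eta)\eta\cdot\nu(x_i)=0,\qquad\eta\in\R^n,\ i=1,\ldots,m.
\end{equation}
By (S), it follows that $P(\eta)\eta=0$ for all $\eta$.

If $k=0$, the matrix $P$ is constant, so $P=0$. If $k\geq1$, choose coordinates in an orthonormal eigenbasis of $a^1(\lambda,0)=a^2(\lambda,0)$. By (E), the matrix $d(\lambda,\eta)$ is diagonal for every $\eta$, so $P=\mathrm{Diag}(p_1,\ldots,p_n)$ with polynomials $p_i$. The identity $P(\eta)\eta=0$ now reads $p_i(\eta)\eta_i=0$ for all $i$ and $\eta$. Hence every $p_i$ is zero. \qed

\subsection{Proof of Corollaries \ref{c1} and \ref{c2}}

Corollary \ref{c1} follows by applying Theorem \ref{t1} for every $\ell$. For Corollary \ref{c2}, the argument above is unchanged up to \eqref{alg}, and now $P=p\,\Id$ with a scalar polynomial $p$. Thus $p(\eta)\,(\eta\cdot\nu(x_1))=0$ for all $\eta$, and so $p=0$. \qed

\section{Proof of the stability estimates}

In this section $a^1,a^2\in C^{2+\ell}$ satisfy \eqref{ell} and \eqref{apriori}, and $C$ denotes constants with the same dependence as $C_2$. For $\lambda\in[-R,R]$ we set
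$$P_N^j(\eta)=\frac1{N!}D_\eta^Na^j(\lambda,0)(\eta,\ldots,\eta),\qquad P_N=P_N^1-P_N^2.$$
With $d=a^1-a^2$, we also set
$$E_k=\sup_{|\mu|\leq R}|D_\eta^kd(\mu,0)|,\qquad\rho_N=\delta_{N+1}+\sum_{0\leq k<N}E_k^{\,3^{k-N}}.$$
Note that $E_k\leq C$ by \eqref{apriori}. The following is a quantitative form of \eqref{alg}.

\begin{lem}\label{l2}
For $0\leq N\leq\ell-1$, $|\lambda|\leq R$, $\omega\in\Sn$ and $i=1,\ldots,m$, we have $|P_N(\omega)\omega\cdot\nu(x_i)|\leq C\rho_N$, with $C=1$ if $N=0$.
\end{lem}

\begin{proof}
For $N=0$ this follows from \eqref{key} with $k=0$. Let $N\geq1$. In the finite dimensional space of polynomials $T$ on $\R^{1+n}$ of degree at most $N$ with symmetric matrix coefficients, let $\mathcal O$ be the open set where $T(0)$ is positive definite. For $T\in\mathcal O$, let $v_{T,\omega,\tau}$ be the solution given by Proposition \ref{p1} for the conductivity $T$ and the boundary value $\tau x\cdot\omega$.

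The map $(T,v)\mapsto(\nabla\cdot J_T(v),v|_{\partial\Omega})$ is a continuous polynomial map, and its derivative in $v$ at $v=0$ is invertible. By the implicit function theorem, $v_{T,\omega,\tau}$ is smooth in $(T,\omega,\tau)$ near $\tau=0$. So the Taylor coefficient $G(T,\omega)\in(C^{1+\alpha})^n$ of $\tau^{N+1}$ in $J_T(v_{T,\omega,\tau})$ is smooth on $\mathcal O\times\Sn$. In particular, it is Lipschitz in $T$, uniformly in $\omega$, on the compact convex set
$$K=\{T:\ T(0)\geq c\,\Id,\ |\partial^\beta T(0)|\leq M\text{ for }|\beta|\leq N\}\subset\mathcal O.$$

Let $T^j\in K$ be the Taylor polynomial of order $N$ of $a^j(\lambda+\cdot,\cdot)$ at $0$, with the term $P_N^j$ removed. Apply Lemma \ref{l1} with $k=N$ to the pair $a^j(\mu,\eta)$, $T^j(\mu-\lambda,\eta)$. It shows that the Taylor coefficient of $\tau^{N+1}$ in $J_{a^j}(u^j_{\lambda,\omega,\tau})$ is $G(T^j,\omega)+P_N^j(\omega)\omega$. Subtracting, we obtain
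$$|P_N(\omega)\omega\cdot\nu(x_i)|\leq\delta_{N+1}+C|T^1-T^2|.$$

It remains to bound $T^1-T^2$, which we do by interpolation, as in \cite{K}. Up to constant factors, its coefficients are the components of $f_k^{(r)}(\lambda)$, where $f_k=D_\eta^kd(\cdot,0)$, $k<N$ and $r\leq N-k$. We apply Landau's inequality on $[-R,R]$,
$$\norm{f'}_\infty\leq C_R\norm{f}_\infty^{1/2}\norm{f}_{C^2}^{1/2},$$
to $f_k,\ldots,f_k^{(r-1)}$. Their $C^2$ norms are bounded by \eqref{apriori}, since $k+r+1\leq\ell$. This gives $\|f_k^{(r)}\|_\infty\leq CE_k^{2^{-r}}\leq CE_k^{3^{k-N}}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

By (S), $\xi\mapsto\max_i|\xi\cdot\nu(x_i)|$ is a norm on $\R^n$. Lemma \ref{l2} therefore gives $|P_N(\omega)\omega|\leq C\rho_N$ on $\Sn$. For $N=0$ the constant depends only on the vectors $\nu(x_i)$, and we get \eqref{lip}.

Let $N\geq1$. Then $P_N^j=p^j\,b^j(\lambda)$, where $p^j$ is the Taylor term of degree $N$ of $\gamma^j(\lambda,\cdot)$ at $0$, and
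$$P_N=(p^1-p^2)\,b^1(\lambda)+p^2\,(b^1-b^2)(\lambda).$$
By \eqref{apriori}, $|p^2(\omega)|\leq C$ and $|b^1(\lambda)\omega|\geq c$ for $\omega\in\Sn$. Also $|(b^1-b^2)(\lambda)|\leq E_0\leq C\rho_N$. It follows that $|p^1-p^2|\leq C\rho_N$ on $\Sn$, and then that $|P_N|\leq C\rho_N$ on $\Sn$. All norms on homogeneous polynomials of degree $N$ are equivalent, so
\begin{equation}\label{rec}
E_N+\sup_{|\lambda|\leq R}|D_\eta^N(\gamma^1-\gamma^2)(\lambda,0)|\leq C\rho_N.
\end{equation}
Finally, $\delta_{N+1}\leq\Delta_N$, and $\Delta_k^{3^{k-N}}\leq\Delta_N$ for $k<N$ by subadditivity. Starting from $E_0\leq C\Delta_0$, we deduce from \eqref{rec} by induction that $\rho_N\leq C\Delta_N$ and $E_N\leq C\Delta_N$. This proves \eqref{hol}. \qed

\subsection{Proof of Corollary \ref{c3}}

Here $P_N=p\,\Id$ with $p$ scalar. For $N=0$, take $\omega=\nu(x_1)$ in Lemma \ref{l2}. For $N\geq1$, the map $p\mapsto\sup_{\omega\in\Sn}|p(\omega)\,\omega\cdot\nu(x_1)|$ is a norm on homogeneous polynomials of degree $N$. Hence Lemma \ref{l2} gives \eqref{rec} directly, and the same induction proves \eqref{hol}. \qed

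\end{document}
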